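\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathcal{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Op}{\mathcal{L}}
\newcommand{\Hc}{\mathsf{H}}
\newcommand{\tc}{\mathsf{t}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}

\title{\bf Mirror--symmetric Hamiltonians as continuum limits of their isospectral spin chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
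A finite set of real numbers is the spectrum of exactly one mirror--symmetric Jacobi matrix. We take for this set the $N$ lowest eigenvalues of an even Schr\"odinger operator, or the $N$ central eigenvalues of a mirror--symmetric Dirac operator (a pair of supercharges with reflections), and prove that the matrix converges to the operator as $N\to\infty$: each eigenvector converges in $L^2$, and the resolvent converges in norm. Neither exact solvability nor smoothness is required. On the line the lattice is uniform, and no growth condition is placed on the eigenvalues. On a bounded interval the lattice is the arcsine one, and convergence holds if and only if the eigenvalues obey Weyl's law. The continuum limits of the para--Krawtchouk, para--Racah and para--Bannai--Ito Hamiltonians are three instances. The results follow from a theorem on the orthogonal polynomials of a truncated spectral measure. That theorem also gives a Mehler--Heine formula for arbitrary semibounded Schr\"odinger operators on the half--line, and the $L^1$ convergence of the optimal--grid inversion of Borcea, Druskin and Knizhnerman without regularity assumptions.
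\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

An $XX$ spin chain carrying a single excitation is described by a Jacobi matrix. The chains used for transport are \emph{persymmetric}, that is, unchanged when read from the other end. Such a chain is determined by its eigenvalues, which may be prescribed freely \cite{Hoch,dBG}, and this is how chains with perfect state transfer or fractional revival are designed \cite{VZ,GVZ}. Beaulac, Cramp\'e, Labriet, Morey, Rivera Valladares and Vinet have computed the continuum limits of three of them. The para--Krawtchouk chain tends to the singular oscillator \cite{PKcont}, the para--Racah chain to the P\"oschl--Teller Hamiltonian \cite{PRcont}, and the para--Bannai--Ito chain to a pair of Scarf~I supercharges with reflections \cite{PBIcont}. The proofs rest on explicit hypergeometric formulas. In all three cases the spectrum of the chain is an initial or a central segment of the spectrum of its limit.

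This suggests a question in which no special function appears: \emph{is every mirror--symmetric Hamiltonian with discrete spectrum the continuum limit of the persymmetric chains built on its own eigenvalues?}

The answer is yes on the line, and on an interval it is yes exactly when Weyl's law holds. Theorem~\ref{thm:S} states this for Schr\"odinger operators, where the limit is taken at a band edge, and Theorem~\ref{thm:D} for Dirac operators, where it is taken at the band centre. Three features of the result should be pointed out.

First, the lattice does not depend on the potential. On the line it is uniform, with a spacing fixed by the largest eigenvalue retained. On an interval it is the arcsine lattice met in the solvable examples.

Second, no regularity is needed. A Schr\"odinger operator is specified by its ground state $\psi_0$, and we only ask that $1/\psi_0$ be locally square integrable. The potential may be a distribution, and the eigenfunctions need not be continuous. The spectrum is not assumed close to that of a solvable model, so perturbative arguments are not available.

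Third, the difficulty lies in locating the sites. The continuity theorem of de Branges gives convergence in a weak sense and in an unknown coordinate. It allows the chain to develop fine oscillations, which would slow the waves down and prevent the eigenvectors from converging. We exclude these by bounding the travel time to a given site from above and from below, and the two bounds meet. The upper bound is the main new step. It uses a multiplier that turns polynomials of high degree into entire functions of fixed exponential type.

The closest earlier result is that of Borcea, Druskin and Knizhnerman \cite{BDK}, reviewed in \cite{BDGM}. They build a Jacobi matrix from the first eigenvalues and norming constants of a Sturm--Liouville problem on an interval, and find the arcsine grid. They prove convergence for a bounded positive coefficient whose spectral data approach those of the constant coefficient at a summable rate. Pasechnyuk-Vilensky and Tak\'a\v{c} \cite{PVT} obtain the limit of the persymmetric matrices built on the zeros of Jacobi polynomials, by comparison with a solvable chain. Discrete approximations of the inverse problem go back to Case and Kac \cite{CK}, and Poltoratski and Zhang \cite{PZ} study the one obtained by periodizing the spectral measure. We borrow three ideas: the use of canonical systems for scaling limits of orthogonal polynomials \cite{Breuer,ELS}, Rakhmanov's constrained equilibrium measure \cite{Rakh}, and the passage from weak to strong convergence by strict convexity \cite{Vis}.

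In \S\ref{sec:chain} we define the chains and state the two theorems. In \S\ref{sec:canon} we write the recurrence as a canonical system and list the classical facts that we use. Section~\ref{sec:poly} proves the limit theorem for the orthogonal polynomials, and \S\ref{sec:mirror} deduces Theorems~\ref{thm:S} and~\ref{thm:D} from it. Section~\ref{sec:trunc} gives two applications without mirror symmetry, and \S\ref{sec:compare} returns to the three solvable models and to state transfer. The multiplier is constructed in Appendix~\ref{app:mult}.

\section{The chains and their lattices}
\label{sec:chain}

We label the $N$ sites by $y=-\frac{N-1}2,\dots,\frac{N-1}2$, so that the site reversal is $\R_c:y\mapsto-y$. Any $N$ distinct real numbers are the eigenvalues of a unique Jacobi matrix that has positive couplings and commutes with $\R_c$ \cite{Hoch,dBG}. Its eigenvectors are alternately even and odd, the highest being even. If the signs of all couplings are reversed, the alternation starts instead from the lowest eigenvector.

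\paragraph{The lattice.}
The limiting operators act on $(-L,L)$, with $0<L\le\infty$. The site $y$ is assigned the interval $X_N\big([y-\half,y+\half]\big)$, where
\begin{equation}
\label{eq:X}
X_N(y)=\frac{2L}{\pi}\arcsin\frac{2y}{N}\quad(L<\infty),\qquad X_N(y)=h_N\,y\quad(L=\infty),
\end{equation}
and the spacing $h_N$ is given below.

\paragraph{The notion of limit.}
Let $\Op$ be self--adjoint on an $L^2$ space, with simple discrete spectrum and real unit eigenfunctions $\psi_\lambda$. Let $J_N$ be Jacobi matrices whose spectra are subsets exhausting that of $\Op$, with real unit eigenvectors $e_\lambda$, and let $\iota_N:\mathbb C^N\to L^2$ be isometries. We write $J_N\to\Op$ if, for a suitable choice of signs,
\begin{equation}
\label{eq:conv}
\|\iota_Ne_\lambda-\psi_\lambda\|_{L^2}\longrightarrow0\qquad\text{for every eigenvalue }\lambda .
\end{equation}
Since the eigenvalues are exact, expansion in eigenvectors turns \eqref{eq:conv} into
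\begin{equation}
\label{eq:norm}
\big\|\iota_Nf(J_N)\iota_N^*-f(\Op)\big\|\to0,\qquad
\sup_{t\in\mathbb R}\big\|\iota_Ne^{-\ii tJ_N}\iota_N^*\psi-e^{-\ii t\Op}\psi\big\|\to0,
\end{equation}
for every continuous $f$ vanishing at infinity and every $\psi\in L^2$. In particular the resolvents converge in norm.

\paragraph{Schr\"odinger operators.}
Let $\psi_0\in L^2(-L,L)$ be even and positive almost everywhere, with $1/\psi_0\in L^2_{\rm loc}(-L,L)$. Set
\begin{equation}
\label{eq:H}
H=\mathcal A^\dagger\mathcal A,\qquad \mathcal A=\psi_0\,\partial_x\,\psi_0^{-1}\ \text{ on its maximal domain}.
\end{equation}
Formally $H=-\partial_x^2+\psi_0''/\psi_0$. We assume that $H$ has discrete spectrum, $0=E_0<E_1<\cdots$. Up to an additive constant, this class contains every semibounded Schr\"odinger operator with an even, locally integrable potential, mirror--symmetric separated boundary conditions and discrete spectrum. One takes for $\psi_0$ its ground state, a separated boundary condition being determined by one solution that satisfies it.

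Let $J_N$ be the persymmetric Jacobi matrix with negative couplings and eigenvalues $E_0,\dots,E_{N-1}$, and put
\[
R=\sqrt{E_{N-1}},\qquad h_N=2/R .
\]
For $p\in\mathbb C^N$, let $\iota_Np$ be the step function equal to $|I|^{-1/2}p_y$ on the interval $I$ of the site $y$, and to $0$ outside these intervals.

\begin{theorem}
\label{thm:S}
If $L=\infty$, then $J_N\to H$. If $L<\infty$, then $J_N\to H$ if and only if Weyl's law $E_k\sim(\pi k/2L)^2$ holds.
\end{theorem}

By the min--max principle, Weyl's law holds for the Dirichlet realization of any locally integrable potential that is bounded below, however fast it grows at the walls.

\paragraph{Supercharges with reflections.}
Let $\sigma_1,\sigma_3$ be the real Pauli matrices, let $\R f(x)=f(-x)$, and put
\[
S=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad G_0=\frac1{\sqrt2}\begin{pmatrix}1&-1\\1&1\end{pmatrix},\qquad \M=\sigma_1\R .
\]
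For real, locally integrable $W$ even and $V$ odd, the Dirac operator $S\partial_x+W\sigma_1+V\sigma_3$ commutes with the mirror $\M$. We call the eigenspaces $\M=\pm1$ the even and odd \emph{channels}. On them the operator acts, in the first component, as
\[
\pm(\partial_x+W)\R+V .
\]
These are the general supercharges with reflections of \cite{PVZ}. If $G$ is the matrix solution at energy zero with $G(0)=G_0$, the operator can be written
\begin{equation}
\label{eq:D}
D=(G^{-1})^{T}\,S\partial_x\,G^{-1},\qquad \det G=1,\qquad G(-x)=\sigma_1G(x)\sigma_3 .
\end{equation}
We allow in \eqref{eq:D} \emph{any} real $G\in L^2_{\rm loc}(-L,L)$ with these two properties. We fix a self--adjoint realization with mirror--symmetric separated boundary conditions, and assume that its spectrum is discrete.

A \emph{window} is the set of all eigenvalues from $\lambda_{\min}$ to $\lambda_{\max}$, where $\lambda_{\max}$ belongs to the even channel. We consider any sequence of windows with $-\lambda_{\min}\sim\lambda_{\max}\to\infty$; such sequences exist by \eqref{eq:count} below. Let $N$ be the number of eigenvalues in the window, let $J_N$ be the persymmetric Jacobi matrix with positive couplings and this spectrum, and put
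\[
R=\lambda_{\max},\qquad h_N=1/R .
\]

The sites are grouped in \emph{cells}. For $i\ge1$ the cell $i$ consists of the sites with $\lfloor y\rfloor\in\{2i-1,2i\}$, the cell $-i$ is its mirror image, and the cell $0$ consists of the one or two central sites. Let $I_i$ be the union of the intervals of the sites of the cell $i$, and $p_{[i]}\in\mathbb C^2$ the pair of amplitudes of $p$ in that cell, from left to right. A missing site at an end of the chain has amplitude $0$, and $p_{[0]}=(p_0,p_0)/\sqrt2$ if the central site is alone. We set
\begin{equation}
\label{eq:iota}
\iota_Np=(-1)^i\,|I_i|^{-1/2}\,O_i\,p_{[i]}\quad\text{on }I_i,\qquad O_i\in SO(2),\quad O_{-i}=O_i^{-1},\quad O_0=\Id .
\end{equation}
The rotations $O_i$ fix a gauge. They cannot be avoided in general, because replacing $G$ by $e^{\theta(x)S}G$ with $\theta$ odd changes $D$ and leaves $J_N$ unchanged.

\begin{theorem}
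\label{thm:D}
If $L=\infty$, there are rotations $O_i$, depending on $N$ but not on the eigenvector, such that $J_N\to D$. If $L<\infty$, such rotations exist if and only if Weyl's law $N\sim4LR/\pi$ holds.

Suppose, in a case of convergence, that $G=\diag(\gamma,1/\gamma)\,G_0$ with $\gamma>0$, that $\sigma_3D\sigma_3=-D$, and that $\lambda_{\min}=-\lambda_{\max}$. Then one may take all $O_i=\Id$. Moreover, if $a_k$ is the coupling between the sites $k\mp\half$, the step function equal to
\begin{equation}
\label{eq:dimer}
\prod_{l=0}^{i-1}\frac{\sqrt{a_{2l}\,a_{2l+2}}}{a_{2l+1}}\quad\text{on }I_i
\end{equation}
converges to $\gamma$ in measure on compact subsets of $[0,L)$.
\end{theorem}

\begin{remark}
The second part is the chiral case $V=0$, $\gamma(x)=\exp\int_0^xW$. It says that the accumulated dimerization of the chain tends to the integral of the superpotential.
\end{remark}

\section{The recurrence as a canonical system}
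\label{sec:canon}

\paragraph{Canonical systems.}
Let $\Hc\in L^1_{\rm loc}[0,L)$ be a real positive definite $2\times2$ matrix function with $\det\Hc=1$. Let $T(x,z)$, with columns $\Theta$ and $\Phi$, solve
\begin{equation}
\label{eq:can}
S\,\partial_xT=z\,\Hc\,T,\qquad T(0,z)=\Id .
\end{equation}
If $\Hc$ is integrable up to $L$, we fix a self--adjoint boundary condition there. The Weyl function $m(z)$ is defined by requiring that $\Phi+m\Theta$ be square integrable for the weight $\Hc$ and satisfy that condition. It is a Herglotz function without linear term, and its measure $\mu$ satisfies $\int d\mu(t)/(1+t^2)<\infty$. At a pole and at a zero $\lambda$ of $m$ one has, respectively,
\begin{equation}
\label{eq:norms}
\int_0^L\Theta^T\Hc\Theta\,dx=\frac1{\mu(\{\lambda\})},\qquad \int_0^L\Phi^T\Hc\Phi\,dx=m'(\lambda).
\end{equation}
We write
\[
K_x(z)=\int_0^x\Theta^*\Hc\Theta=\frac{\Theta(x,z)^*S\,\Theta(x,z)}{z-\bar z},\qquad \tc(x)=\int_0^x\tr\Hc .
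\]
Both are strictly increasing in $x$. We use four classical facts \cite{dB,Remling,Romanov}. The first two hold for $0<x<L$, and also for $x=L$ when $\Hc$ is integrable.

\medskip\noindent
(F1) \emph{The Krein--de Branges formula.} The entries of $T(x,\cdot)$ are entire functions of Cartwright class and of exponential type $\int_0^x\sqrt{\det\Hc}=x$. Consequently \cite{Levin} the zeros of $\Theta_1(x,\cdot)$ have density $x/\pi$ on each real half--axis, and
\begin{equation}
\label{eq:type}
\limsup_{\eta\to+\infty}\frac{\log K_x(\ii\eta)}{2\eta}=x,\qquad \log K_x(z)\le2x|\im z|+o(|z|).
\end{equation}

\noindent
(F2) \emph{The de Branges space} of $\mathsf E=\Theta_1(x,\cdot)-\ii\Theta_2(x,\cdot)$ is contained isometrically in $L^2(\mu)$, and its elements satisfy
\begin{equation}
\label{eq:repro}
|F(z)|^2\le K_x(z)\,\|F\|_\mu^2 .
\end{equation}
It contains every entire function $F$ that is the product of $\cos xz$ and a rational function vanishing at infinity. Indeed $F(z)/\mathsf E(z)$ and $\overline{F(\bar z)}/\mathsf E(z)$ are then of bounded type and nonpositive mean type in the upper half--plane, and they are square integrable on $\mathbb R$ because $\int(1+t^2)^{-1}|\mathsf E|^{-2}dt<\infty$.

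\medskip\noindent
(F3) \emph{The continuity theorem.} Any canonical system with $\Hc\ge0$ can be parametrized by its trace variable $\tc\in[0,\infty)$, a boundary condition being encoded by a final infinite interval on which $\Hc$ is a constant matrix of rank one. If the Weyl functions of a sequence of systems converge locally uniformly in the upper half--plane to that of a system $\Hc$, then in this parametrization the primitives $\int_0^{\tc}\Hc_N$ and the solutions $T_N(\tc,z)$ converge locally uniformly to those of $\Hc$.

\medskip\noindent
(F4) \emph{Counting.} For $x<L$ and fixed real $t_1<t_2$,
\begin{equation}
\label{eq:count}
\#\big(\supp\mu\cap[t_1R,t_2R]\big)\ge(t_2-t_1)\,\frac{xR}{\pi}-o(R).
\end{equation}
This follows from (F1), since cutting the system at $x$ by requiring the first component to vanish there is a perturbation of rank one of the resolvent.

\paragraph{The system of a Jacobi matrix.}
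Let $\mu_N$ be a finite positive measure with compact support, and
\begin{equation}
\label{eq:mN}
m_N(z)=\alpha_N+\beta_Nz+\int\frac{d\mu_N(t)}{t-z},\qquad\alpha_N\in\mathbb R,\quad\beta_N\ge0 .
\end{equation}
Let $d\le\infty$ be the cardinality of $\supp\mu_N$. Let $u_k$, $0\le k<d$, be the orthonormal polynomials, with
\[
zu_k=a_{k+1}u_{k+1}+b_ku_k+a_ku_{k-1},\qquad a_k>0 ,
\]
and let $v_k$ be the polynomials of the second kind defined by
\begin{equation}
\label{eq:v}
v_k(z)+m_N(z)u_k(z)=\int\frac{u_k(t)\,d\mu_N(t)}{t-z}.
\end{equation}
We suppress their dependence on $N$. Put $\xi_k=(u_k(0),v_k(0))^T$ for $k\ge0$, and $\xi_{-1}=(0,\sqrt{\beta_N})^T$. Define $T_{-1}=\Id$ and $T_{k+1}=(\Id-zS\xi_k\xi_k^T)T_k$. Then
\begin{equation}
\label{eq:disc}
\det(\xi_{k-1},\xi_k)=\frac1{a_k}\quad(k\ge1),\qquad \big(u_k(z),v_k(z)\big)=\xi_k^TT_k(z)=\xi_k^TT_{k+1}(z)\quad(k\ge0).
\end{equation}
The first identity is the constancy of the Wronskian. For the second, both sides satisfy the recurrence and agree at $k=0,1$.

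Thus the $T_k$ solve the canonical system whose matrix is $\xi_k\xi_k^T/|\xi_k|^2$ on successive intervals of length $|\xi_k|^2$. If $d<\infty$, we close it by the condition that the solution of the recurrence vanish at $k=d$. The Weyl function of this system is $m_N$ \cite{Remling}. After the index $n$, its trace variable and its kernel are
\[
\tc_N(n)=\sum_{k=-1}^n|\xi_k|^2,\qquad K^N_n(z)=\sum_{k=0}^n|u_k(z)|^2=\max_{\deg p\le n}\frac{|p(z)|^2}{\|p\|_{\mu_N}^2}.
\]

\paragraph{The travel time.}
The sum $\sum1/(2a_k)$ is the discrete counterpart of the travel time $\int\sqrt{\det\Hc}$. The following lemma shows that the travel time can only increase in a weak limit.

\begin{lemma}
\label{lem:weak}
Suppose that $m_N\to m$ locally uniformly in the upper half--plane. Let $n=n_N<d$ and $0\le x<L$.
\begin{enumerate}
\item[(i)] If $\liminf\tc_N(n)>\tc(x)$, then $\liminf K^N_n(z)\ge K_x(z)$ for all $z\in\mathbb C$.
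\item[(ii)] If $\tc_N(n)\to\tc(x)$, then
\[
\max_{k\le n}|\xi_k|\to0,\qquad\sum_{k\le n}\xi_k\xi_k^T\to\int_0^x\Hc,\qquad\limsup\sum_{k=1}^n\frac1{2a_k}\le x .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The kernel is nondecreasing in the trace variable and is expressed by $T$, so (F3) gives (i). It also gives the convergence of the sum of matrices in (ii). If some $|\xi_k|^2$ with $k\le n$ stayed above a positive number along a subsequence, then by (F3) the integral of $\Hc$ over some subinterval of $[0,x]$ would have rank one, which is impossible.

Now split $[0,x]$ into finitely many intervals $\Delta$, and split the indices into consecutive blocks whose sums $\sum\xi_k\xi_k^T$ converge to the $\int_\Delta\Hc$. The function $\sqrt{\det}$ is superadditive on nonnegative $2\times2$ matrices, and it equals $1/a_k$ on $\xi_{k-1}\xi_{k-1}^T+\xi_k\xi_k^T$. A pair $(k-1,k)$ that straddles two blocks contributes $1/a_k\le|\xi_{k-1}||\xi_k|\to0$. Hence
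\[
\limsup\sum_{1\le k\le n,\ k\text{ even}}\frac1{a_k}\le\sum_\Delta\Big(\det\int_\Delta\Hc\Big)^{1/2},
\]
and likewise for odd $k$. As the partition is refined, the averages of $\Hc$ tend to $\Hc$ in $L^1$, so the right side tends to $x$.
\end{proof}

\section{The continuum limit of the orthogonal polynomials}
\label{sec:poly}

For $0<\tau\le\infty$ and $0\le s<2\tau/\pi$, put
\begin{equation}
\label{eq:rx}
r_\tau(s)=\sqrt{1-\Big(\frac{\pi s}{2\tau}\Big)^2},\qquad x_\tau(s)=\int_0^s\frac{d\varsigma}{r_\tau(\varsigma)}=\frac{2\tau}\pi\arcsin\frac{\pi s}{2\tau},
\end{equation}
so that $r_\infty=1$ and $x_\infty(s)=s$. We consider functions \eqref{eq:mN} and numbers $R=R_N\to\infty$ with the following properties.
\begin{enumerate}
\item[(A1)] $m_N\to m$ locally uniformly in the upper half--plane.
\item[(A2)] $\supp\mu_N\subset[-R-o(R),R+o(R)]$. For each $\kappa<1$ there is $c_\kappa>0$ such that $\mu_N\ge c_\kappa\mu$ on $[-\kappa R,\kappa R]$ for all large $N$.
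\item[(A3)] If $L<\infty$, then $d/R\to2L/\pi$.
\end{enumerate}
By (A2) and \eqref{eq:count} one always has $\liminf d/R\ge2L/\pi$, so the polynomials used below exist.

Put $\bar a_k=\half R\,r_L(k/R)$. We call consecutive intervals $I_0,I_1,\dots$ starting at $0$ \emph{admissible} if $|I_0|\to0$ and if, for each $s<2L/\pi$, $\bar a_{2i}|I_i|\to1$ uniformly for $2\le2i\le sR$. We set
\begin{equation}
\label{eq:GN}
G_N=\frac{(-1)^i}{|I_i|^{1/2}}\begin{pmatrix}u_{2i-1}(0)&v_{2i-1}(0)\\u_{2i}(0)&v_{2i}(0)\end{pmatrix}\ \text{ on }I_i\ (i\ge1),\qquad G_N=0\ \text{ on }I_0 .
\end{equation}

\begin{theorem}
\label{thm:P}
Assume \textup{(A1)--(A3)} and let $0<s<2L/\pi$. Then
\begin{enumerate}
\item[(a)] $\sum_{1\le k\le sR}|a_k^{-1}-\bar a_k^{-1}|\to0$;
\item[(b)] $\xi_k\to0$ and $T_k(z)-T\big(x_L(k/R),z\big)\to0$, uniformly for $0\le k\le sR$ and $z$ in compact sets;
\item[(c)] for admissible intervals, $G_N^TG_N\to\Hc$ in $L^1(0,x)$ for every $x<L$.
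\end{enumerate}
\end{theorem}

The proof occupies the rest of this section. Throughout, $n=\lfloor sR\rfloor$. We use Hartogs' lemma in the following form \cite[Theorem~4.1.9]{Horm}: if subharmonic functions $w_N$ are locally uniformly bounded above and $\limsup w_N\le U$ almost everywhere, with $U$ continuous, then $w_N\le U+o(1)$ uniformly on compact sets.

\paragraph{The equilibrium measure.}
Let $\omega_r$ be the arcsine probability measure on $[-r,r]$. The Green function of this interval,
\[
g_r(\zeta)=\int\log|\zeta-t|\,d\omega_r(t)-\log\frac r2=\int\log\Big|1-\frac\zeta t\Big|\,d\omega_r(t),
\]
is continuous, nonnegative, and zero exactly on $[-r,r]$. For $\tau<\infty$ let $\rho_{\tau,s}=\int_0^s\omega_{r_\tau(\varsigma)}\,d\varsigma$. This is the constrained equilibrium measure of \cite{Rakh}, written as a superposition as in \cite{KVA}. It has mass $s$, and integration in $\varsigma$ gives its density:
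\begin{equation}
\label{eq:rho}
\frac{d\rho_{\tau,s}}{dt}=\begin{cases}\dfrac{2\tau}{\pi^2}\arcsin\dfrac{\pi s}{2\tau\sqrt{1-t^2}},&|t|\le r_\tau(s),\\[8pt] \tau/\pi,&r_\tau(s)\le|t|\le1 .\end{cases}
\end{equation}
The density is at most $\tau/\pi$, and it equals $x_\tau(s)/\pi$ at $t=0$.

We also need $\ell(\zeta)=\int_{-1}^1\log|1-\zeta/t|\,dt$. On $[-1,1]$,
\[
\ell(t)=(1+t)\log(1+t)+(1-t)\log(1-t)\ge t^2 .
\]
On the whole real axis $\ell$ increases with $|t|$, and $\ell(\zeta)=2\log|\zeta|+2+o(1)$ at infinity.

\paragraph{The multiplier.}
The following lemma is proved in Appendix~\ref{app:mult}. It does not involve $\Hc$.

\begin{lemma}
\label{lem:mult}
Let $0<\tau<\tau_1<\infty$, $0<s<2\tau/\pi$ and $\varepsilon=(\tau_1-\tau)/\pi$, and put
\[
U(\zeta)=\int_0^sg_{r_\tau(\varsigma)}(\zeta)\,d\varsigma+\varepsilon\,\ell(\zeta).
\]
There are entire functions $\Gamma_R(z)=\cos(\tau_1z)\,Q_R(z)/\Pi_R(z)$, where $Q_R,\Pi_R$ are polynomials with $\deg\Pi_R-\deg Q_R=(s+2\varepsilon)R+O(1)$, such that for every $B>1$, as $R\to\infty$:
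\begin{enumerate}
\item[(i)] $R^{-1}\log|\Gamma_R(R\zeta)|\to\tau_1|\im\zeta|-U(\zeta)$ locally uniformly off the real axis;
\item[(ii)] $R^{-1}\log|\Gamma_R(Rt)|\le-U(t)+o(1)\,g_1(t)$ uniformly for real $|t|\ge B$;
\item[(iii)] $|\Gamma_R|\le1$ on $[-BR,BR]$ for large $R$;
\item[(iv)] $\Gamma_R(z)\to\cos\big((\tau-x_\tau(s))z\big)$ locally uniformly in $\mathbb C$.
\end{enumerate}
\end{lemma}

\paragraph{From polynomials to entire functions.}
Choose $\kappa<1$ and $\tau<\tau_1<L$ such that $s'=s/\kappa^2<2\tau/\pi$, and put $R'=\kappa^2R$. Let $U$ and $\Gamma=\Gamma_{R'}$ be given by Lemma~\ref{lem:mult}, with $s'$ in place of $s$ and with $B=1/\kappa$. We claim that for large $N$ and all polynomials $p$ of degree at most $n$,
\begin{gather}
|p(R'\zeta)|\le\|p\Gamma\|_\mu\,\exp\Big(R'\big[U(\zeta)-2\varepsilon g_1(\zeta)+o(1)\big]\Big)\quad\text{uniformly in $p$ and }\zeta\in\mathbb C,\label{eq:BM}\\
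\|p\Gamma\|_\mu^2\le\frac2{c_\kappa}\,\|p\|_{\mu_N}^2 .\label{eq:embed}
\end{gather}

It suffices to treat an arbitrary sequence $p=p_N\neq0$. Since $n\le s'R'$, the function $F=p\Gamma$ has the form required in (F2), with $x=\tau_1$. Normalize $p$ so that $\|F\|_\mu=1$, and put $w_N(\zeta)=\log|p(R'\zeta)|/R'$. By \eqref{eq:type}, \eqref{eq:repro} and Lemma~\ref{lem:mult}(i), we have $w_N\le U+o(1)$ locally uniformly off the real axis. A bound on one disc and the bound on the degree make the $w_N$ locally uniformly bounded above in $\mathbb C$. By Hartogs' lemma, $w_N\le U+o(1)$ also holds on $[-1,1]$.

Outside $[-1,1]$ the function $w_N-U+2\varepsilon g_1$ is subharmonic. It is bounded above at infinity, where
\begin{equation}
\label{eq:infty}
U(\zeta)-2\varepsilon g_1(\zeta)=s'\log|\zeta|+\int_0^{s'}\log\frac2{r_\tau}+2\varepsilon(1-\log2)+o(1).
\end{equation}
The maximum principle gives \eqref{eq:BM}.

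Combining \eqref{eq:BM} with Lemma~\ref{lem:mult}(ii), we get $|F(R't)|\le e^{-\varepsilon R'g_1(t)}$ for $|t|\ge1/\kappa$ and large $N$. Since $R'/\kappa=\kappa R$,
\[
\int_{|t|>\kappa R}|F|^2d\mu\le\sup_{|t|\ge1/\kappa}\Big[(1+R'^2t^2)\,e^{-2\varepsilon R'g_1(t)}\Big]\int\frac{d\mu(t)}{1+t^2}\longrightarrow0 .
\]
On $[-\kappa R,\kappa R]$ we have $|\Gamma|\le1$ and $\mu\le\mu_N/c_\kappa$. Hence $1\le o(1)+\|p\|^2_{\mu_N}/c_\kappa$, which is \eqref{eq:embed}.

\paragraph{Two consequences.}
By \eqref{eq:repro}, \eqref{eq:embed} and Lemma~\ref{lem:mult}(iv), for $\eta>0$,
\[
\limsup_{N\to\infty}K_n^N(\ii\eta)\le\frac2{c_\kappa}\,\frac{K_{\tau_1}(\ii\eta)}{\cosh^2\big((\tau-x_\tau(s'))\eta\big)} .
\]
As $\eta\to\infty$, the right side is at most $\exp\big(2\eta[\tau_1-\tau+x_\tau(s')+o(1)]\big)$. Letting $\kappa\to1$, $\tau\to L$ and $\tau_1-\tau\to0$, we obtain
\begin{equation}
\label{eq:upper}
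\limsup_{\eta\to+\infty}\frac1{2\eta}\log\limsup_{N\to\infty}K^N_n(\ii\eta)\le x_L(s).
\end{equation}

Next, apply \eqref{eq:BM} and \eqref{eq:embed} to $p=u_n$, and estimate its leading coefficient $\varkappa_n$ by Cauchy's inequality on a circle $|\zeta|=Z$. Let $N\to\infty$, then $Z\to\infty$ using \eqref{eq:infty}, and then move the parameters as before. The result is
\begin{equation}
\label{eq:lead}
\limsup_{N\to\infty}\frac1R\log(\varkappa_nR^n)\le\int_0^s\log\frac2{r_L}.
\end{equation}

\paragraph{The couplings on average.}
We show that, with $f_k=a_k/\bar a_k$,
\begin{equation}
\label{eq:geo}
\frac1R\sum_{k=1}^n\log f_k\longrightarrow0 .
\end{equation}
One has $a_1\cdots a_n=u_0/\varkappa_n$ and $u_0=\mu_N(\mathbb R)^{-1/2}$. Since $\im m_N(\ii)$ is bounded, $\mu_N(\mathbb R)=O(R^2)$. So \eqref{eq:lead} shows that the lower limit in \eqref{eq:geo} is at least $0$.

For the upper limit we use the extremal property of monic orthogonal polynomials:
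\begin{equation}
\label{eq:trial}
a_1\cdots a_n\le\max_{\supp\mu_N}|P|\qquad\text{for every monic $P$ of degree }n .
\end{equation}
The Chebyshev polynomial gives
\begin{equation}
\label{eq:cheb}
a_1\cdots a_n\le2\Big(\frac{R+o(R)}2\Big)^n ,
\end{equation}
which settles the case $L=\infty$.

Let $L<\infty$. Divide the atoms of $\mu_N$ by $R$ and give each the mass $1/R$. By \eqref{eq:count}, (A2) and (A3), the resulting measures tend weakly to $(L/\pi)\,dt$ on $[-1,1]$, and by \eqref{eq:rho} this limit agrees with $\rho_{L,s}$ on $|t|\ge r_L(s)$. We may therefore choose $P$ vanishing at every atom with $|t|>r_L(s)R$, and place its other zeros in $|t|\le r_L(s)R$ so that its rescaled zero distribution tends to $\rho_{L,s}$. The potential $\int\log|\zeta-t|\,d\rho_{L,s}(t)$ is continuous and equals $\int_0^s\log(r_L/2)$ on $[-r_L(s),r_L(s)]$. Hartogs' lemma and \eqref{eq:trial} then give \eqref{eq:geo}.

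Since \eqref{eq:geo} holds for every $s$, it remains true when the terms are weighted by a step function of $k/R$. The $\log f_k$ are bounded above, because $a_k\le R+o(R)$, so $R^{-1}\sum_{k\le n}|\log f_k|$ is bounded. Continuous weights are thus allowed as well, and in particular $\sum_{k\le n}\bar a_k^{-1}\log f_k\to0$. With $\mathcal G(f)=1/f-1+\log f\ge0$, it follows that
\begin{equation}
\label{eq:carl}
\sum_{k=1}^n\frac1{2a_k}=\sum_{k=1}^n\frac{1-\log f_k+\mathcal G(f_k)}{2\bar a_k}=x_L(s)+\sum_{k=1}^n\frac{\mathcal G(f_k)}{2\bar a_k}+o(1).
\end{equation}

\paragraph{The position of a site.}
Take a subsequence along which $\tc_N(n)$ converges in $[0,\infty]$. If the limit exceeded $\tc(x)$ for some $x\in(x_L(s),L)$, then Lemma~\ref{lem:weak}(i) and \eqref{eq:type} would contradict \eqref{eq:upper}. The limit is therefore $\tc(x_*)$ for some $x_*\le x_L(s)$. By Lemma~\ref{lem:weak}(ii), the left side of \eqref{eq:carl} is at most $x_*+o(1)$. This forces $x_*=x_L(s)$ and $\sum\mathcal G(f_k)/\bar a_k\to0$, and these conclusions hold for the whole sequence.

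For each $\delta>0$ there is $C_\delta$ with $|1/f-1|\le\delta+C_\delta\,\mathcal G(f)$ for all $f>0$, so (a) follows. The convergence $\tc_N(\lfloor sR\rfloor)\to\tc(x_L(s))$ is locally uniform in $s$, by monotonicity. Hence (b) follows from (F3) and Lemma~\ref{lem:weak}(ii).

\paragraph{Strong convergence.}
Put $\Hc_N=G_N^TG_N$. The right end of $I_i$ is $x_L(2i/R)+o(1)$, and $\det G_N=1/(a_{2i}|I_i|)$ on $I_i$ by \eqref{eq:disc}. So Lemma~\ref{lem:weak}(ii) and (a) give, for every $x<L$,
\begin{equation}
\label{eq:weakdet}
\int_0^x\Hc_N\to\int_0^x\Hc,\qquad\int_0^x|\det G_N-1|\to0 .
\end{equation}
Fix a finite partition of $[0,x]$. Let $\bar\Hc$ be the step function formed by the averages of $\Hc$, and put $C=\bar\Hc/\sqrt{\det\bar\Hc}$. The eigenvalues $l_1,l_2$ of $C^{-1/2}\Hc_NC^{-1/2}$ satisfy $\sqrt{l_1l_2}=\det G_N$, which tends to $1$ in measure. By \eqref{eq:weakdet},
\[
\int_0^x\big(\sqrt{l_1}-\sqrt{l_2}\big)^2=\int_0^x\big[\tr(C^{-1}\Hc_N)-2\det G_N\big]\ \longrightarrow\ 2\int_0^x\big(\sqrt{\det\bar\Hc}-1\big).
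\]
As the partition is refined, the right side tends to $0$ and $C\to\Hc$ in measure. Thus, for a fine partition and large $N$, both $l_1$ and $l_2$ are close to $1$ outside a set of small measure. Hence $\Hc_N\to\Hc$ in measure. Since $\int_0^x\tr\Hc_N\to\int_0^x\tr\Hc$, the traces converge in $L^1$ by Scheff\'e's lemma. They dominate the entries, so (c) follows. This proves Theorem~\ref{thm:P}.\qed

\section{The mirror and the two channels}
\label{sec:mirror}

We now prove Theorems~\ref{thm:S} and~\ref{thm:D} together, by reading both the operator and the chain from the centre outwards.

\paragraph{The half--interval.}
The substitution $\Psi=GY$ turns $D\Psi=z\Psi$ into $SY'=z\Hc Y$ with $\Hc=G^TG$, and turns $\M$ into $\sigma_3\R$. The even channel is the condition $Y_2(0)=0$ and the odd channel is $Y_1(0)=0$. So the even eigenvalues are the poles of $m$, with eigenfunctions $G\Theta$ on $[0,L)$, and the odd eigenvalues are its zeros, with eigenfunctions $G\Phi$.

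The operator $H$ is the first block of the square of $\big(\begin{smallmatrix}0&-\mathcal A^\dagger\\-\mathcal A&0\end{smallmatrix}\big)$. The substitution $\Psi=\diag(\psi_0,1/\psi_0)Y$ turns this block operator into the system with
\[
\Hc=\diag(\psi_0^2,\psi_0^{-2}),
\]
with $Y_2(L)=0$ if a boundary condition is needed. The poles of $m$ are the $\pm\sqrt{E_{2k}}$ and its zeros are the $\pm\sqrt{E_{2k+1}}$. The corresponding eigenfunctions of $H$ are $\psi_0\Theta_1$ and $\psi_0\Phi_1$.

\paragraph{The half--chain.}
For a vector $p$ of definite parity, let $\hat p_k$, $k=\lfloor y\rfloor\ge0$, be its amplitudes on the right half, the amplitude at $y=0$ being divided by $\sqrt2$ when $N$ is odd. Then $\|p\|^2=2\|\hat p\|^2$. On even and on odd vectors, $J_N$ acts by Jacobi matrices $J^+$ and $J^-$, whose characteristic polynomials we denote by $P_\pm$.

For $N$ even, $J^+$ and $J^-$ differ only in their first diagonal entry. For $N$ odd, $J^-$ is $J^+$ without its first row and column. In both cases two things follow.
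\begin{enumerate}
\item[(1)] The residues of $P_-/P_+$ are proportional to the weights of the spectral measure of $J^+$ at its first site.
\item[(2)] If $p$ is an odd eigenvector with eigenvalue $\lambda$, then $(J^+-\lambda)\hat p$ is a multiple of the first basis vector.
\end{enumerate}
Define
\[
m_N(z)=C_N\frac{P_-(z)}{P_+(z)}\quad\text{(Dirac)},\qquad m_N(z)=C_N\,z\,\frac{P_-(z^2)}{P_+(z^2)}\quad\text{(Schr\"odinger)}.
\]
The zeros and poles are real, simple and interlacing. We can therefore choose the real constant $C_N$ so that $m_N$ has the form \eqref{eq:mN} and $|m_N(\ii)|=|m(\ii)|$.

By (1), the spectral measure of $J^+$ is proportional to $\mu_N$ in the Dirac case, and to the image of the even measure $\mu_N$ under $t\mapsto t^2$ in the Schr\"odinger case. At a zero of $m_N$, formula \eqref{eq:v} expresses the first column of the resolvent of $J^+$ through the $v_k$. With (2), this identifies all the eigenvectors up to constant factors:
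\begin{equation}
\label{eq:eig}
\begin{array}{lll}
 & \text{even} & \text{odd}\\[2pt]
\text{Dirac, eigenvalue }\lambda: & \hat p_k=u_k(\lambda), & \hat p_k=v_k(\lambda),\\[2pt]
\text{Schr\"odinger, eigenvalue }\lambda^2:\quad & \hat p_i=(-1)^iu_{2i}(\lambda),\quad & \hat p_i=(-1)^iv_{2i}(\lambda).
\end{array}
\end{equation}

\paragraph{The hypotheses of Theorem~\ref{thm:P}.}
Let $\Lambda=[\lambda_{\min},\lambda_{\max}]$ in the Dirac case and $\Lambda=[-R,R]$ in the Schr\"odinger case. In $\Lambda$ the functions $m_N$ and $m$ have the same zeros and poles, hence the same signs. The exponential representation of Herglotz functions gives
\begin{equation}
\label{eq:ratio}
\frac{m_N(z)}{m(z)}=\exp\int_{\mathbb R\setminus\Lambda}\frac{1+tz}{(t-z)(1+t^2)}\,\vartheta_N(t)\,dt,\qquad|\vartheta_N|\le1,
\end{equation}
where $\pi\vartheta_N$ is the difference of their boundary arguments. For $|z|\le\kappa R$ the exponent is $O\big((1+|z|)/R\big)$, with a constant depending on $\kappa$. At a pole $\lambda$ the ratio \eqref{eq:ratio} equals $\mu_N(\{\lambda\})/\mu(\{\lambda\})$. This proves (A1) and (A2). It also shows that, at each pole and at each zero respectively,
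\begin{equation}
\label{eq:normconv}
\mu_N(\{\lambda\})\to\mu(\{\lambda\}),\qquad m_N'(\lambda)\to m'(\lambda).
\end{equation}
Since $d=N/2+O(1)$ in the Dirac case and $d=N+O(1)$ in the Schr\"odinger case, (A3) is exactly the form of Weyl's law in each theorem.

Assume (A3) until the last paragraph of this section. Let $I_i$ be the interval of the cell $i$ in the Dirac case, and that of the site with $\lfloor y\rfloor=i$ in the Schr\"odinger case. Of $I_0$ we keep the part in $x\ge0$. Differentiating \eqref{eq:X} shows that these intervals are admissible, so Theorem~\ref{thm:P} applies.

\paragraph{Local convergence.}
In the Schr\"odinger case $m_N$ is odd, so $u_{2i-1}(0)=v_{2i}(0)=0$ and $(-1)^iu_{2i}(0)>0$. By Theorem~\ref{thm:P}(c), the step function $(-1)^i|I_i|^{-1/2}u_{2i}(0)$ tends to $\psi_0$ in $L^2(0,x)$. By \eqref{eq:disc}, the pair $(u_{2i}(\lambda),v_{2i}(\lambda))$ is $u_{2i}(0)$ times the first row of $T_{2i}(\lambda)$. By Theorem~\ref{thm:P}(b), the images of the vectors \eqref{eq:eig} under $\iota_N$ therefore tend to $\psi_0\Theta_1$ and $\psi_0\Phi_1$ in $L^2(0,x)$. The interval $I_0$ is negligible, here and below, because $\xi_0\to0$.

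In the Dirac case, both $G$ and $G_N$ (outside $I_0$) have positive determinant. Polar decomposition gives
\[
\dist\big(G,SO(2)G_N\big)\le|\Hc_N^{1/2}-\Hc^{1/2}|
\]
in the Hilbert--Schmidt norm. By Theorem~\ref{thm:P}(c) the right side tends to $0$ in $L^2(0,x)$. For each complete cell with closure in $(0,L)$, let $\bar G$ be the average of $G$ over $I_i$ and let $O_i$ minimize $|O_iG_N-\bar G|$. On the remaining cell, if any, take $O_i=\Id$. Then
\[
|O_iG_N-G|\le2|\bar G-G|+\dist\big(G,SO(2)G_N\big)\longrightarrow0\quad\text{in }L^2(0,x).
\]
By \eqref{eq:disc}, the images under $\iota_N$ of the vectors \eqref{eq:eig} are, on $I_i$, the two columns of $O_iG_NT_{2i}(\lambda)$. They tend to $G\Theta$ and $G\Phi$ in $L^2(0,x)$.

\paragraph{No mass is lost at the walls.}
By orthogonality, \eqref{eq:v} and Parseval's identity, at a pole and at a zero of $m_N$ respectively,
\[
\sum_{k<d}u_k(\lambda)^2=\frac1{\mu_N(\{\lambda\})},\qquad\sum_{k<d}v_k(\lambda)^2=\int\frac{d\mu_N(t)}{(t-\lambda)^2}\le m_N'(\lambda).
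\]
By \eqref{eq:normconv}, the upper limits of these sums are at most the integrals \eqref{eq:norms}. By Theorem~\ref{thm:P}, the partial sums over $k\le sR$ converge to the same integrals taken over $[0,x_L(s)]$. The sums over $k>sR$ are therefore arbitrarily small when $s$ is close to $2L/\pi$ and $N$ is large.

So the convergence holds in $L^2(0,L)$, and by symmetry in $L^2(-L,L)$. Normalizing the vectors gives \eqref{eq:conv}.

\paragraph{The chiral case.}
Under the additional hypotheses of Theorem~\ref{thm:D}, $\sigma_3$ exchanges the channels and $m(-z)=1/m(z)$, so $|m(\ii)|=1$. The number $N$ is even, $|P_+(\ii)|=|P_-(\ii)|$, and hence $m_N=-P_-/P_+$. The diagonal of $J_N$ vanishes, by the uniqueness of the persymmetric matrix with a given spectrum.

The first diagonal entries of $J^\pm$ are $\pm a_0$, so $\alpha_N=-1$, $\beta_N=0$ and $\mu_N(\mathbb R)=2a_0$. It follows that $v_0=u_0$, and that $u$ and $v$ extend to solutions of the recurrence of the whole chain with $u_{-1}=u_0$ and $v_{-1}=-v_0$. At $z=0$ that recurrence reads $a_{k+1}p_{k+1}=-a_kp_{k-1}$. Thus $v_{2i}=u_{2i}$ and $v_{2i-1}=-u_{2i-1}$, and both $u_{2i-1}$ and $u_{2i}$ have the sign $(-1)^i$.

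This means that $G_N=\diag(\gamma_N,\tilde\gamma_N)G_0$ with $\gamma_N,\tilde\gamma_N\ge0$. By Theorem~\ref{thm:P}(c), $\gamma_N\to\gamma$ and $\tilde\gamma_N\to1/\gamma$ in $L^2(0,x)$. So $G_N\to G$ and no rotation is needed. Finally, the square of \eqref{eq:dimer} is $u_{2i-1}(0)/u_{2i}(0)=\gamma_N/\tilde\gamma_N$, which tends to $\gamma^2$ in measure.

\paragraph{Weyl's law is necessary.}
Let $L<\infty$, and suppose that \eqref{eq:conv} holds while (A3) fails. Along a subsequence $d\ge(1+\delta)2LR/\pi$ for some $\delta>0$. The intervals $I_i$ contained in $[0,x]$ correspond to the degrees $k\le n$, where
\[
n=d\sin(\pi x/2L)+O(1).
\]
For small $x>0$ there is therefore $x'>x$ such that $n\ge x'R$ for large $N$.

Apply \eqref{eq:conv} to one even eigenvector, taking $\lambda=0$ in the Schr\"odinger case. Rotations preserve norms, so with \eqref{eq:normconv} we get $\limsup K_n^N(\lambda)\le K_x(\lambda)$. By Lemma~\ref{lem:weak}(i), every limit point of $\tc_N(n)$ is at most $\tc(x)$. By Lemma~\ref{lem:weak}(ii), $\limsup\sum_{k\le n}1/(2a_k)\le x$.

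On the other hand, \eqref{eq:cheb} in degree $\lfloor x'R\rfloor$ and the inequality of the arithmetic and geometric means give $\sum_{k\le x'R}1/(2a_k)\ge x'-o(1)$. This is a contradiction. Theorems~\ref{thm:S} and~\ref{thm:D} are proved.\qed

\section{Truncated spectral measures}
\label{sec:trunc}

Theorem~\ref{thm:P} does not require mirror symmetry, and for $L=\infty$ it does not require a discrete spectrum. Here we take for $\mu_N$ the restriction of $\mu$ to $[-R,R]$, so that (A2) is immediate. If $\Hc$ is diagonal and $m$ is odd, then $m(z)=z\int d\mu(t)/(t^2-z^2)$, and (A1) holds with $\alpha_N=\beta_N=0$.

\paragraph{A Mehler--Heine formula.}
Consider a nonnegative Schr\"odinger operator on $[0,\infty)$, with a potential in $L^1_{\rm loc}[0,\infty)$ and a Neumann or Robin condition at $0$. Let $\varphi(x,E)$ be the solution that satisfies this condition and $\varphi(0,E)=1$, and let $\nu$ be the associated spectral measure.

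\begin{corollary}
Let $\pi_i$ be the orthonormal polynomials of the restriction of $\nu$ to $[0,4/h^2]$. For every $E\in\mathbb C$, as $h\to0$,
\[
h^{-1/2}\,(-1)^{\lfloor x/h\rfloor}\,\pi_{\lfloor x/h\rfloor}(E)\longrightarrow\varphi(x,E)\qquad\text{in }L^2_{\rm loc}[0,\infty).
\]
\end{corollary}

\begin{proof}
The function $\psi_0=\varphi(\cdot,0)$ is positive, because the operator is nonnegative. For $\Hc=\diag(\psi_0^2,\psi_0^{-2})$ one has $\varphi(x,z^2)=\psi_0(x)\Theta_1(x,z)$, and $\nu$ is the image of $\mu$ under $t\mapsto t^2$. Take $R=2/h$ and $I_i=[ih,(i+1)h)$. Then $\pi_i(z^2)=u_{2i}(z)$, and the local convergence is obtained as in \S\ref{sec:mirror}.
\end{proof}

\paragraph{Optimal grids.}
Let $\sigma>0$, with $\sigma$ and $1/\sigma$ in $L^1(0,1)$. Consider $-(\sigma f')'=E\sigma f$ with $(\sigma f')(0)=f(1)=0$. Let $E_j$ be the eigenvalues, $f_j$ the eigenfunctions and $\mathsf w_j=f_j(0)^2/\int\sigma f_j^2$. As in \cite{BDK}, the first $n$ pairs $(E_j,\mathsf w_j)$ define positive numbers $\mathsf m_0,\dots,\mathsf m_{n-1}$ and $\mathsf l_1,\dots,\mathsf l_n$ by
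\[
\sum_{j<n}\frac{\mathsf w_j}{E_j+\zeta}=\cfrac1{\mathsf m_0\zeta+\cfrac1{\mathsf l_1+\cfrac1{\mathsf m_1\zeta+\cdots+\cfrac1{\mathsf l_n}}}} .
\]
Put $\mathsf l_0=\mathsf m_n=0$, and let $I_i$ be the image of $[i-\half,i+\half]\cap[0,n]$ under $y\mapsto\frac2\pi\arcsin\frac yn$.

\begin{corollary}
The step functions equal to $\mathsf m_i/|I_i|$ and $\mathsf l_i/|I_i|$ on $I_i$ converge in $L^1(0,1)$ to $\sigma$ and $1/\sigma$.
\end{corollary}

\begin{proof}
Take $\Hc=\diag(\sigma,1/\sigma)$ and $R=\sqrt{E_{n-1}}$. Then (A3) holds by (F1), and the intervals are admissible. Multiplying out the factors of $T_k$ gives the continued fraction for $m_N(z)/z$ at $z^2=-\zeta$, with $\mathsf m_i=u_{2i}(0)^2$ and $\mathsf l_i=v_{2i-1}(0)^2$. So Theorem~\ref{thm:P}(c) gives convergence in $L^1(0,x)$ for $x<1$, and it remains to bound the total masses.

First, $\sum\mathsf l_i=\sum_{j<n}\mathsf w_j/E_j\le m'(0)=\int1/\sigma$. Second, let $\deg p<2n$ and put $F(z)=p(z)\prod_{j\ge n}(1-z^2/E_j)$. This is a linear combination of the functions $\Theta_1(1,z)/(z\mp\sqrt{E_j})$, so it lies in the de Branges space of $[0,1]$. It vanishes at the discarded atoms, and $|F|\le|p|$ at the others. By \eqref{eq:repro}, $|p(0)|^2\le K_1(0)\|p\|^2_{\mu_N}$. Hence $\sum\mathsf m_i=K^N_{2n-1}(0)\le K_1(0)=\int\sigma$.
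\end{proof}

The steps of the optimal grid of \cite{BDK} are the numbers $\mathsf m_i,\mathsf l_i$ for $\sigma=1$. By the corollary they differ from the $|I_i|$ by $o(1)$ in $\ell^1$. The same convergence therefore holds on that grid, by a change of variable whose derivative tends to $1$ in $L^1$.

\section{Comparison: the three solvable Hamiltonians}
\label{sec:compare}

A persymmetric matrix is fixed by its spectrum. Up to an affine map and the signs of the couplings, the three para Hamiltonians are therefore the matrices $J_N$ of the operators in the table. There $k=0,1,2,\dots$, the parameters satisfy $0<\gamma'<2$, $0<c'-a'<1$, $a'+c'>0$ and $|b|<1$, and $\mu_0\ge0$ is the parameter called $\mu$ in \cite{PBIcont}.

\begin{center}
\footnotesize
\renewcommand{\arraystretch}{1.4}
\setlength{\tabcolsep}{4pt}
\begin{tabular}{@{}llll@{}}
\toprule
 & para--Krawtchouk \cite{PKcont} & para--Racah \cite{PRcont} & para--Bannai--Ito \cite{PBIcont}\\
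\midrule
$L$ & $\infty$ & $\pi/2$ & $\pi/2$\\
operator & $\psi_0=|x|^{(1-\gamma')/2}e^{-x^2/2}$ & $\psi_0=|\sin x|^{\frac12+a'-c'}(\cos x)^{a'+c'-\frac12}$ & $W=\frac{\mu_0}{\cos x}$, $V=-\frac b{2\sin x}$\\
even spectrum & $4k$ & $4(k+a')^2-4a'^2$ & $(-1)^k(k+\mu_0+\frac{1+b}2)$\\
odd spectrum & $4k+2\gamma'$ & $4(k+c')^2-4a'^2$ & $-(-1)^k(k+\mu_0+\frac{1-b}2)$\\
covered by & Theorem~\ref{thm:S} & Theorem~\ref{thm:S} & Theorem~\ref{thm:D}\\
\bottomrule
\end{tabular}
\end{center}

In the last column, $G$ is formed from the two Frobenius solutions at energy zero. They behave like $|x|^{\pm b/2}$ and are square integrable at the centre. The singularities of the three models thus need no separate treatment. The explicit formulas do give information that our method does not, such as uniform convergence away from the singular points.

\paragraph{The parity of the number of sites.}
In \cite{PBIcont}, even and odd numbers of sites lead to two different isospectral operators. Theorem~\ref{thm:D} treats both parities at once, and the two operators are in fact related by a change of gauge. With $W,V$ as in the table and $\theta=-\frac x2-\frac\pi4$, a direct computation gives
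\[
e^{-\theta S}\big(S\partial_x+W\sigma_1+V\sigma_3-\half\big)e^{\theta S}=S\partial_x-\Big(\mu_0\tan x-\frac b2\cot x\Big)\sigma_1+\Big(\mu_0+\frac b2\Big)\sigma_3 .
\]
The operator being conjugated is twice the limit found there for an even number of sites, and the right side is twice the limit found for an odd number.

\paragraph{State transfer and revival.}
The chain $J_N$ has the exact eigenvalues of the limiting operator, with the exact parities. An identity
\[
e^{-\ii t_0D}=e^{\ii\phi}(\cos\vartheta+\ii\sin\vartheta\,\M)
\]
therefore holds if and only if it holds for all the $J_N$, with $\R_c$ in place of $\M$. The same is true for $H$ and $\R$. Whenever Theorem~\ref{thm:S} or~\ref{thm:D} gives convergence, a continuum system with perfect transfer or fractional revival is thus a limit of spin chains that have this property exactly, with the same time and angle. By \eqref{eq:norm} the evolutions converge uniformly over all times.

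\section{Conclusion}
\label{sec:concl}

The continuum limits of the para Hamiltonians do not depend on their solvability. A semibounded even Schr\"odinger operator, or a pair of supercharges with reflections, with discrete spectrum is the norm--resolvent limit of the persymmetric chains built on its eigenvalues. This holds without further condition on the line, and exactly under Weyl's law on an interval. To leading order the lattice and the couplings are universal, and the potential is carried by their corrections. We have not obtained rates of convergence, nor pointwise asymptotics for those corrections; both would require assumptions on the smoothness of the operator.

\appendix
\renewcommand{\theequation}{A.\arabic{equation}}
\setcounter{equation}{0}
\section{The construction of the multiplier}
\label{app:mult}

This appendix proves Lemma~\ref{lem:mult}.

\subsection{The zeros.}
By \eqref{eq:rho}, $\varrho=(\tau/\pi)\,dt|_{[-1,1]}-\rho_{\tau,s}$ is an even positive measure on $[-r_\tau(s),r_\tau(s)]$, of mass $2\tau/\pi-s$. Its density is positive and analytic inside this interval, and equals $(\tau-x_\tau(s))/\pi$ at $0$. Define $\theta_j>0$ by $R\,\varrho([0,\theta_j])=j-\half$, for all $j\ge1$ with $j-\half<R\,\varrho([0,1])$. Put
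\[
Q_R(z)=\prod_j\Big(1-\frac{z^2}{R^2\theta_j^2}\Big),\qquad\Pi_R(z)=\prod_{\substack{0<t\le R\\ \cos\tau_1t=0}}\Big(1-\frac{z^2}{t^2}\Big).
\]
Then $\Gamma_R=\cos(\tau_1z)Q_R/\Pi_R$ is even and entire, $\Gamma_R(0)=1$, and the degrees are as stated.

\subsection{The scale $R$.}
The rescaled zero distributions of $Q_R$ and $\Pi_R$ tend weakly to $\varrho$ and to $(\tau_1/\pi)\,dt|_{[-1,1]}$. The integrals of $\log|t|$ against them converge as well, being Riemann sums of monotone integrable functions. Hence
\begin{equation}
\label{eq:A1}
\frac1R\log\Big|\frac{Q_R(R\zeta)}{\Pi_R(R\zeta)}\Big|\longrightarrow\int\log\Big|1-\frac\zeta t\Big|\,d\varrho(t)-\frac{\tau_1}\pi\ell(\zeta)=-U(\zeta),
\end{equation}
in $L^1_{\rm loc}(\mathbb C)$ and locally uniformly off $[-1,1]$. Also $R^{-1}\log|\cos(\tau_1R\zeta)|\to\tau_1|\im\zeta|$, in $L^1_{\rm loc}(\mathbb C)$ and locally uniformly off the real axis. This gives (i), with convergence in $L^1_{\rm loc}(\mathbb C)$ as well.

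For $|t|\ge B$ and $|\theta|\le1$, write $\log|t-\theta|=\log|t|+\log|1-\theta/t|$. The last term is bounded and equicontinuous in $\theta$, uniformly in $t$. So the error in \eqref{eq:A1} is $o(1)(1+\log|t|)=o(1)\,g_1(t)$, uniformly for $|t|\ge B$. Since $|\cos|\le1$ on the real axis, (ii) follows.

For any $0<\delta<1$ we have $U(t)\ge\varepsilon\delta^2$ on $\delta\le|t|\le B$. By Hartogs' lemma, $|\Gamma_R(Rt)|\le1$ there for large $R$. To prove (iii) it remains to treat $|t|\le\delta$.

\subsection{The neighbourhood of the origin.}
The function $\phi(t)=\pi\int_0^td\varrho$ is odd and analytic near $0$, with $\phi'(0)=\tau-x_\tau(s)>0$. Choose $2\delta<r_\tau(s)$ so that $\phi$ is univalent in the disc $|\zeta|<2\delta$. In that disc $\phi$ is real only on the real axis, so $\cos(R\phi(\zeta))$ and $\Gamma_R(R\zeta)$ have the same zeros, all simple. Therefore
\begin{equation}
\label{eq:A2}
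\Gamma_R(R\zeta)=\cos\big(R\phi(\zeta)\big)\,e^{R\,\chi_R(\zeta)},
\end{equation}
where $\chi_R$ is analytic, even, real on the real axis, and $\chi_R(0)=0$.

The harmonic functions $\operatorname{Re}\chi_R$ converge in $L^1_{\rm loc}$ to the continuous function $\tau_1|\im\zeta|-U(\zeta)-|\im\phi(\zeta)|$. They therefore converge locally uniformly. So do the $\chi_R$, to an analytic function $\chi$ with $\chi(t)=-U(t)\le-\varepsilon t^2$ for real $t$.

The difference $\chi_R-\chi$ is even and vanishes at $0$, so it is $o(1)|\zeta|^2$ on $|\zeta|\le\delta$. Thus $\chi_R\le0$ on $[-\delta,\delta]$ for large $R$, and \eqref{eq:A2} completes the proof of (iii). Finally, for bounded $z$ we have $R\chi_R(z/R)=O(1/R)$ and $R\phi(z/R)\to\phi'(0)z$, which is (iv).\qed

\end{document}
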